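# Determinants on higher loop groups for arbitrary star products

Claude

*Autonomous unpublished manuscript*

**Abstract.** Melrose and Rochon proved that the $2n$-fold Schwartz loop group of $G^{-\infty}$, dressed by the Moyal product, carries a multiplicative determinant generating $H^1$. We give a necessary and sufficient condition for this to hold for an arbitrary tempered star product, at any prescribed order in the deformation parameter. We construct determinants of optimal order for large classes of degenerate Poisson brackets. For polynomial star products we determine exactly along which hypersurfaces degeneration is always harmless: the obstruction is a single relative cohomology class. We also show that existence can depend on arbitrarily high orders of the star product, and we extend the periodicity theorem for the determinant line bundle.

## 1. Introduction

### Setting

Fix $n\ge1$. Let $\mathcal O_M$ be the ring of smooth complex functions on $\mathbb R^{2n}$ all of whose derivatives have polynomial growth. A *star product* is an associative product
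$$f\star g=fg+\sum_{k\ge1}\varepsilon^kC_k(f,g)$$
with unit $1$ and bidifferential operators $C_k$. It is *tempered* if the $C_k$ have coefficients in $\mathcal O_M$, and *polynomial* if they have coefficients in $\mathbb C[x]$.

Let $\Psi^{-\infty}$ be the algebra of rapidly decreasing matrices, or equivalently of smoothing operators on a closed manifold. Give
$$\mathcal A=\mathcal S(\mathbb R^{2n};\Psi^{-\infty})[[\varepsilon]]$$
the product topology, and let $G_\star$ be the group of $\star$-invertible elements of $1+\mathcal A$. Invertibility depends only on the leading term, so as a manifold $G_\star=G^{-\infty}_{\mathrm{sus}(2n)}\times\varepsilon\mathcal A$. By Bott periodicity it is connected and $\pi_1(G_\star)=\mathbb Z$.

A *character* is a smooth homomorphism $G_\star\to\mathbb C^*$. A *determinant* is a character whose class generates $H^1(G_\star;\mathbb Z)$. A character has *order $\le N$* if it is trivial on $1+\varepsilon^{N+1}\mathcal A$. Every character has finite order, because its differential is continuous. Let $\nu(\star)$ be the least order of a determinant, with $\nu(\star)=\infty$ if there is none.

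### Previous results

The main theorem of Melrose and Rochon [MR1, Theorem 1] says that the Moyal product has a determinant. It has order $\le n$ [MR2, §4], and the undressed group has none [MR1].

For an everywhere nondegenerate Poisson bracket, existence follows from the canonical trace and index theorem of Fedosov [F] and Nest–Tsygan [NT], provided the trace density is tempered. One integrates the trace as de la Harpe and Skandalis do [HS].

For general Poisson brackets there are index theorems [TT, DR, CFW] which evaluate a *given* trace on K-theory. Traces have been constructed from invariant volume forms [FS], and from invariant functionals on duals of Lie algebras [BBGW]. These results do not decide whether some trace detects the Bott class when the bracket degenerates. I know of no earlier existence theorem for determinants in that case.

### New results

By Kontsevich's theorem (§2), $\star$ is equivalent to the product $\star_\Pi$ of a formal Poisson structure $\Pi=\varepsilon\Pi_1+\varepsilon^2\Pi_2+\cdots$ with coefficients in the same ring. Here $\Pi_1$ is the Poisson bracket $C_1(f,g)-C_1(g,f)$ of $\star$. Write $\{f,g\}=\sum\Pi^{ij}\partial_if\,\partial_jg$, and let $\operatorname{Pf}\Pi$ be the Pfaffian of $(\Pi^{ij})$.

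**Theorem A.** *For a tempered star product and $N\ge0$, the following are equivalent.*

1. *$G_\star$ has a character of order $\le N$ with nonzero class in $H^1$.*
2. *$G_\star$ has a holomorphic determinant of order $\le N$.*
3. *There is $u\in\mathcal S'(\mathbb R^{2n})[\varepsilon]$ such that, modulo $\varepsilon^{N+1}$,*
$$\sum_i\partial_i(\Pi^{ij}u)\equiv0\quad\text{for all }j,\qquad \operatorname{Pf}(\Pi)\,u\equiv\varepsilon^N.\tag{1}$$

In particular $\nu(\star)=\infty$ if $\operatorname{Pf}\Pi=0$. Otherwise write
$$\operatorname{Pf}\Pi=\varepsilon^mp+O(\varepsilon^{m+1}),\qquad p\not\equiv0,$$
and call $p$ the *leading Pfaffian*. Then (1) gives $\nu(\star)\ge m\ge n$. If $\Pi_1$ is nondegenerate at even one point, then $m=n$ and $p=\operatorname{Pf}\Pi_1$.

The Melrose–Rochon theorem is the case where $\Pi$ and $u$ are constant, and their order $n$ is therefore optimal.

The main result concerns the solvability of (1). For $0\ne P\in\mathbb C[x_1,\dots,x_d]$, let $Z\subset\mathbb C^d$ be its zero set. Pull back the generator of $H^d(\mathbb R^d,\mathbb R^d\setminus0;\mathbb C)$ by the imaginary part $\operatorname{Im}:Z\to\mathbb R^d$. This gives a class
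$$o(P)\in H^d(Z,\,Z\setminus\mathbb R^d;\mathbb C).$$

For $k\ge1$ put $Q=P^k$, and define a polynomial Poisson structure $\Lambda_{P,k}$ on $\mathbb R^d_x\times\mathbb R^d_\xi$ by
$$\{x_i,x_j\}=0,\qquad\{\xi_i,x_j\}=Q\delta_{ij},\qquad\{\xi_i,\xi_j\}=\xi_j\partial_iQ-\xi_i\partial_jQ.$$
It is the canonical bracket in variables $(x,\eta)$ after the substitution $\xi=Q\eta$, and its Pfaffian is $\pm Q^d$. Let $\star_{P,k}$ be the Kontsevich product of $\varepsilon\Lambda_{P,k}$.

**Theorem B.** *Let $d\ge2$. There is an integer $k_0(P)$ such that the following are equivalent.*

- *(a) $o(P)=0$.*
- *(b) There is a linear map $\sigma:\mathbb C[x][1/P]\to\mathcal S'(\mathbb R^d)$ with $\sigma(1)=1$ that commutes with all $x_i$ and $\partial_i$.*
- *(c) For every $2n\ge d$, every polynomial star product on $\mathbb R^{2n}$ whose leading Pfaffian divides a power of $P(x_1,\dots,x_d)$ has $\nu(\star)=m$.*
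- *(d) $\star_{P,k}$ has a determinant for some $k\ge k_0(P)$.*

**Corollary C.** *A determinant of the least possible order $m$ exists in each of the following cases.*

1. *$\star$ is polynomial, and there is $v\in\mathbb R^{2n}$ with $p(x+itv)\ne0$ for all real $x$ and all $t>0$. This includes polynomials without real zeros, homogeneous hyperbolic polynomials, and products of real affine functions.*
2. *$\star$ is polynomial and $p=c\prod P_j^{k_j}$ with real $P_j$, where at each real point the vanishing $P_j$ have linearly independent differentials.*
3. *$\star$ is tempered, and either $1/p\in\mathcal O_M$, or $p$ is a constant multiple of a real function and $|p|+|\nabla p|\ge c(1+|x|)^{-K}$ for some $c,K>0$.*
4. *$\star$ is any noncommutative polynomial star product on $\mathbb R^2$.*

For example, case 1 covers every polynomial quantization of $\{x_i,x_j\}=c_{ij}x_ix_j$ with $(c_{ij})$ invertible. Case 3 covers log symplectic brackets.

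The condition $o(P)=0$ is exact for the whole class of products in (c). An individual product can have a determinant when it fails, as case 4 shows. For individual products, the higher terms of $\Pi$ in Theorem A cannot be ignored.

**Theorem D.** *There are polynomial star products $\star_1,\star_2,\dots,\star_\infty$ on $\mathbb R^4$, all with the same generically nondegenerate linear Poisson bracket, such that*
$$\star_k\equiv\star_\infty\pmod{\varepsilon^{k+1}},\qquad\nu(\star_k)=k+2,\qquad\nu(\star_\infty)=\infty.$$

Theorem E in §7 extends the periodicity of the determinant line bundle [MR1, Theorem 2] to every tempered star product that has a determinant.

The index computation behind Theorem A (Lemma 2) is a compactly supported version of the argument of [TT, CFW]. I claim no novelty for that step.

## 2. Results used from deformation quantization

Let $R$ be $\mathbb C[x]$ or $\mathcal O_M$.

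**(Q1) Classification [Ko].** For every star product with coefficients in $R$ there are a formal Poisson structure $\Pi$ and a series of differential operators $T=\mathrm{id}+O(\varepsilon)$, both with coefficients in $R$, such that $T(f\star g)=Tf\star_\Pi Tg$.

The assertion about coefficients follows from Kontsevich's proof. His $L_\infty$-morphism on Euclidean space consists of constant coefficient polydifferential operators, so it restricts to coefficients in $R$. The Hochschild differential is $R$-linear. Hence the Hochschild–Kostant–Rosenberg map over $R$ is the constant coefficient one tensored with $R$, and it remains a quasi-isomorphism.

Let $\iota$ be contraction of forms with $\Pi$, normalized by $\iota(df\wedge dg)=\{f,g\}$. Then $\iota^n(dx_1\wedge\dots\wedge dx_{2n})=n!\operatorname{Pf}\Pi$. The Koszul–Brylinski differential $\delta=\iota d-d\iota$ satisfies $\delta(f\,dg)=\{f,g\}$. It commutes with $\iota$ by the Jacobi identity, so
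$$\iota^kd=d\iota^k+k\,\delta\iota^{k-1},\qquad d\,e^{-\iota}=e^{-\iota}(d+\delta).\tag{2}$$

**(Q2) Formality for cyclic chains** ([Sh], [W]; see [CFW, §1.2]). Let $(C_\bullet,b,B)$ be the normalized Hochschild complex of $(C^\infty(\mathbb R^{2n})[[\varepsilon]],\star_\Pi)$, with Connes' operator $B$. There are $\mathbb C[[\varepsilon]]$-linear maps $V_k:C_k\to\Omega^k[[\varepsilon]]$ with
$$Vb=\delta V,\qquad VB=dV,\qquad V_k(a_0\otimes\dots\otimes a_k)=\tfrac1{k!}\,a_0\,da_1\cdots da_k+O(\varepsilon).$$
At each order in $\varepsilon$ they are polydifferential operators whose coefficients are universal polynomials in the derivatives of the $\Pi_l$. These coefficients therefore lie in $R$.

The formality identities are multilinear, so they hold with complex coefficients.

**(Q3) The Chern character [GS].** For an idempotent matrix $q$ over a unital algebra, the normalized chains
$$c_0=\operatorname{tr}q,\qquad c_{2k}=(-1)^k\frac{(2k)!}{k!}\operatorname{tr}\big((q-\tfrac12)\otimes q^{\otimes2k}\big)\quad(k\ge1)$$
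satisfy $Bc_{2k}+bc_{2k+2}=0$.

## 3. Proof of Theorem A

The map $1+a\mapsto1+Ta$ is an isomorphism $G_\star\to G_{\star_\Pi}$ that preserves leading terms and orders. We may therefore assume $\star=\star_\Pi$.

Fix $N$. Call $u\in\mathcal S'[\varepsilon]/\varepsilon^{N+1}$ *invariant* if it satisfies the first congruence in (1). Since $\delta(f\,dx_j)=\sum_i\Pi^{ij}\partial_if$, this is equivalent to
$$\langle u,\delta\eta\rangle\equiv0\pmod{\varepsilon^{N+1}}\qquad\text{for all }\eta\in\Omega^1_c.\tag{3}$$
Pairings are extended $\varepsilon$-bilinearly, and $[\varepsilon^N]$ denotes the coefficient of $\varepsilon^N$.

**Lemma 1.** *The continuous complex linear traces on $\mathcal A$ that vanish on $\varepsilon^{N+1}\mathcal A$ are exactly the functionals*
$$\lambda_u(a)=[\varepsilon^N]\langle u,V_0\operatorname{Tr}a\rangle,\qquad u\text{ invariant}.$$

*Proof.* Let $f\in C_c^\infty[\varepsilon]$, and choose $\phi\in C_c^\infty$ equal to $1$ near its support. Then $\phi\star f=f\star\phi=f$. For matrix units with $i\ne j$,
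$$fE_{ij}=[\phi E_{ii},fE_{ij}]_\star,\qquad f(E_{ii}-E_{jj})=[\phi E_{ij},fE_{ji}]_\star.$$
By density, the continuous traces on $\mathcal A$ are exactly the maps $\tau\circ\operatorname{Tr}$, where $\tau$ is a continuous trace on $\mathcal S[[\varepsilon]]$.

The operator $V_0=\mathrm{id}+O(\varepsilon)$ is a topological automorphism of $\mathcal S[[\varepsilon]]$. So every continuous functional vanishing on multiples of $\varepsilon^{N+1}$ has the form $\tau(f)=[\varepsilon^N]\langle u,V_0f\rangle$ for a unique $u$.

Multiplying $f$ by powers of $\varepsilon$ and using density, we see that $\tau$ is a trace if and only if
$$\langle u,V_0[f,g]_\star\rangle=\langle u,\delta V_1(f\otimes g)\rangle\equiv0\pmod{\varepsilon^{N+1}}$$
for all $f,g\in C_c^\infty$. The leading terms $f\,dg$ of $V_1(f\otimes g)$ span $\Omega^1_c$. By induction on the power of $\varepsilon$, the forms $V_1(f\otimes g)$ span $\Omega_c^1[\varepsilon]/\varepsilon^{N+1}$ over $\mathbb C[\varepsilon]$. The condition is thus (3). ∎

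Let $q$ be a smooth Bott projection on $\mathbb R^{2n}$, equal to a constant matrix $q_\infty$ outside a compact set. It satisfies
$$\frac1{n!}\int\operatorname{tr}\big(q\,(dq)^{2n}\big)=\pm(2\pi i)^n.$$
Lift it to a $\star$-idempotent by Fedosov's formula [F, (6.1.4)],
$$\hat q=\tfrac12+(q-\tfrac12)\star\big(1+4(q\star q-q)\big)^{-1/2},$$
where the power is the binomial series in $\star$. Outside the same compact set, $\hat q=q_\infty$.

Put $U(t)=1+(e^{2\pi it}-1)\hat q$ and $U_\infty(t)=1+(e^{2\pi it}-1)q_\infty$. By Bott periodicity, $\gamma=UU_\infty^{-1}$, $0\le t\le1$, generates $\pi_1(G_\star)$. We have $\gamma^{-1}\star\dot\gamma=2\pi i\,U_\infty(\hat q-q_\infty)U_\infty^{-1}$, and hence
$$\frac1{2\pi i}\int_\gamma\lambda_u(g^{-1}\star dg)=\lambda_u(\hat q-q_\infty).\tag{4}$$

**Lemma 2.** *If $u$ is invariant, then $\operatorname{Pf}(\Pi)u$ is a constant $\kappa(u)\in\mathbb C[\varepsilon]/\varepsilon^{N+1}$, and*
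$$\lambda_u(\hat q-q_\infty)=[\varepsilon^N]\big(c(\varepsilon)\kappa(u)\big).$$
*Here $c\in\mathbb C[[\varepsilon]]$ is independent of $u$, and $c(0)=\pm(2\pi i)^n$.*

*Proof.* For $\eta\in\Omega_c^{2k-1}$, identity (2) gives $\iota^kd\eta=k\,\delta\iota^{k-1}\eta$. By (3),
$$\langle u,\iota^kd\eta\rangle\equiv0.\tag{5}$$
For $k=n$ this says that all first derivatives of $\operatorname{Pf}(\Pi)u$ vanish.

Take the chains (Q3) of $\hat q$, with $c_0$ replaced by $\operatorname{tr}(\hat q-q_\infty)$. They still form a cycle, since $B1=0$. Put $\alpha=\sum_{k=0}^nV_{2k}c_{2k}$. Locality of $V$ and normalization of the chains show that $\alpha$ has compact support.

By (Q2), $(d+\delta)\alpha=0$. By (2), $\beta=e^{-\iota}\alpha$ is closed. Since $H_c^j(\mathbb R^{2n})=0$ for $j<2n$, we have $\beta_0=0$, and $\beta_{2k}\in d\Omega_c^{2k-1}[[\varepsilon]]$ for $0<k<n$. Also $\beta_{2n}=\alpha_{2n}$. So (5) gives
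$$\langle u,\alpha_0\rangle=\sum_k\frac1{k!}\langle u,\iota^k\beta_{2k}\rangle\equiv\kappa(u)\int\alpha_{2n}.$$
Set $c=\int\alpha_{2n}$. Because $\operatorname{tr}(dq)^{2n}=0$, its leading term is $\frac{(-1)^n}{n!}\int\operatorname{tr}(q(dq)^{2n})=\pm(2\pi i)^n$. ∎

*Proof of Theorem A.* (3)⇒(2). Given a solution $u$ of (1), consider the holomorphic one-form
$$\vartheta=c(0)^{-1}\lambda_u(g^{-1}\star dg).$$
It is left invariant, and it is closed because $\lambda_u$ is a trace. By (4) and Lemma 2, its integral over $\gamma$ is $2\pi i$. Therefore
$${\det}_\star(g)=\exp\int_1^g\vartheta\tag{6}$$
is well defined and generates $H^1$. Left invariance makes it multiplicative. It has order $\le N$ because $\vartheta$ vanishes on $1+\varepsilon^{N+1}\mathcal A$.

(2)⇒(1) is immediate.

(1)⇒(3). Let $\chi$ be the character and $\lambda$ its differential at $1$. This is a continuous real linear functional vanishing on $\varepsilon^{N+1}\mathcal A$, and $d\log\chi=\lambda(g^{-1}\star dg)$. Conjugation invariance of $\chi$ shows that $\lambda$ kills commutators.

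Decompose $\lambda$ into its complex linear and antilinear parts. Lemma 1 gives $\lambda=\lambda_u+\overline{\lambda_{u'}}$ with $u,u'$ invariant. Since $\int_\gamma d\log\chi\ne0$, equation (4) and Lemma 2 show that $\kappa(u)$ or $\kappa(u')$ is nonzero. Every nonzero element of $\mathbb C[\varepsilon]/\varepsilon^{N+1}$ divides $\varepsilon^N$. So a $\mathbb C[\varepsilon]$-multiple of $u$ or of $u'$ solves (1). ∎

Suppose $\Pi=\varepsilon\Lambda$ with $\Lambda$ independent of $\varepsilon$. Taking the coefficient of $\varepsilon^{N-n}$ in $u$, we see that a determinant exists if and only if some $f\in\mathcal S'$ satisfies
$$\sum_i\partial_i(\Lambda^{ij}f)=0\quad\text{for all }j,\qquad\operatorname{Pf}(\Lambda)f=1.\tag{7}$$

## 4. Solving the equations across the degeneracy locus

The next proposition solves (1) using only information about the leading Pfaffian.

**Proposition 3.** *Suppose there are $w_j\in\mathcal S'(\mathbb R^{2n})$, $j\ge0$, with*
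$$w_0=1,\qquad p\,w_{j+1}=w_j,\qquad\partial_iw_j=-j\,(\partial_ip)\,w_{j+1}.\tag{8}$$
*Then $\nu(\star)=m$.*

*Proof.* Write $F=\varepsilon^{-m}\operatorname{Pf}\Pi=p+r$ with $r\in\varepsilon\mathcal O_M[[\varepsilon]]$. In $\mathcal S'[[\varepsilon]]$ define
$$u=\sum_{j\ge0}(-r)^jw_{j+1},\qquad v=\sum_{j\ge0}(j+1)(-r)^jw_{j+2}.$$
Applying (8) term by term gives
$$Fu=1,\qquad Fv=u,\qquad\partial_iu=-(\partial_iF)v.$$

The Hamiltonian vector field $X=\sum_i\Pi^{ij}\partial_i$ preserves $\Pi$. It therefore preserves $\Pi^n/n!=\operatorname{Pf}(\Pi)\,\partial_1\wedge\dots\wedge\partial_{2n}$, which means that $XF=(\operatorname{div}X)F$. Hence
$$\sum_i\partial_i(\Pi^{ij}u)=(\operatorname{div}X)u-(XF)v=(\operatorname{div}X)(u-Fv)=0.$$
Also $\operatorname{Pf}(\Pi)u=\varepsilon^m$. Thus (1) holds with $N=m$. It cannot hold with $N<m$, since then $\operatorname{Pf}(\Pi)u\equiv0$. ∎

## 5. Proof of Theorem B and Corollary C

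Let $\mathcal D$ be the sheaf of holomorphic differential operators, $\operatorname{Sol}=R\mathcal Hom_{\mathcal D}(\,\cdot\,,\mathcal O)$, and $\mathcal B$ the sheaf of hyperfunctions on $\mathbb R^d$. We use three standard theorems.

**(D1) Grothendieck's comparison theorem, in dual form** ([Me]; see also [KS2]). If $Y$ is a hypersurface in a complex manifold $X$, then $\mathcal O(*Y)$ is regular holonomic and $\operatorname{Sol}\mathcal O(*Y)=j_!\mathbb C$, where $j:X\setminus Y\to X$.

**(D2) Kashiwara's comparison theorem** ([Ka]; see also [KS1, KS2]). If $\mathcal N$ is regular holonomic and $F$ is $\mathbb R$-constructible, then
$$R\mathcal Hom_{\mathcal D}\big(\mathcal N,T\mathcal Hom(F,\mathcal O)\big)\longrightarrow R\mathcal Hom_{\mathcal D}\big(\mathcal N,R\mathcal Hom(F,\mathcal O)\big)$$
is an isomorphism.

We need the case $X=\mathbb{CP}^d$, $F=\mathbb C_{\mathbb R^d}$. The two coefficient complexes are then concentrated in degree $d$, with global sections $\mathcal S'(\mathbb R^d)$ and $\mathcal B(\mathbb R^d)$ respectively. Consequently every $\mathcal D$-linear morphism $\mathcal N|_{\mathbb R^d}\to\mathcal B$ sends $\Gamma(\mathbb{CP}^d,\mathcal N)$ into $\mathcal S'(\mathbb R^d)$.

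**(D3) Bernstein's theorem [B].** The module $\mathbb C[x][1/P]$ is finitely generated over the Weyl algebra $\mathbb C[x,\partial]$.

By (D3), this module is generated by $P^{-a}$ for some $a\ge1$. The Weyl algebra is Noetherian, so the annihilator of $P^{-a}$ is generated as a left ideal by finitely many operators $A_1,\dots,A_s$. Let $b$ bound their orders, and put $k_0(P)=a+b$.

### (a)⇔(b)

We first show that (b) is equivalent to the following statement.

> (b′) The inclusion $\mathcal O|_{\mathbb R^d}\to\mathcal B$ extends to a $\mathcal D$-linear morphism $\mathcal O(*Z)|_{\mathbb R^d}\to\mathcal B$.

Given $\sigma$, define the extension on $\mathcal O(*Z)=\mathcal O\otimes_{\mathbb C[x]}\mathbb C[x][1/P]$ by $f\otimes g\mapsto f\sigma(g)$.

Conversely, let $H$ be the hyperplane at infinity and apply (D2) to $\mathcal N=\mathcal O(*(\overline Z\cup H))$. Elements of $\mathbb C[x][1/P]$ are global sections of $\mathcal N$. A morphism as in (b′) therefore sends them to tempered distributions, and this defines $\sigma$.

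Sato's formula $R\Gamma_{\mathbb R^d}\mathcal O=\mathcal B[-d]$ gives, naturally in the coherent module $\mathcal N$,
$$\operatorname{Hom}_{\mathcal D}(\mathcal N|_{\mathbb R^d},\mathcal B)=H^d_{\mathbb R^d}(\mathbb C^d;\operatorname{Sol}\mathcal N).$$
By (D1), applying $\operatorname{Sol}$ to $\mathcal O\to\mathcal O(*Z)$ gives a map $j_!\mathbb C\to\mathbb C$. It is the identity off $Z$, so it is the canonical inclusion.

The sequence $0\to j_!\mathbb C\to\mathbb C\to\mathbb C_Z\to0$ now yields an exact sequence
$$\operatorname{Hom}_{\mathcal D}\big(\mathcal O(*Z)|_{\mathbb R^d},\mathcal B\big)\to\operatorname{Hom}_{\mathcal D}\big(\mathcal O|_{\mathbb R^d},\mathcal B\big)\to H^d(Z,Z\setminus\mathbb R^d;\mathbb C).$$
The middle term is $H^d(\mathbb C^d,\mathbb C^d\setminus\mathbb R^d;\mathbb C)$, and the second arrow is restriction to $Z$. The middle term is one-dimensional, spanned by the pullback of the generator under $\operatorname{Im}$.

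The inclusion $\mathcal O|_{\mathbb R^d}\to\mathcal B$ is a nonzero element of the middle term, so its image is $o(P)$ times a nonzero scalar. By exactness, (b′) holds if and only if $o(P)=0$.

### (b)⇒(c)⇒(d)

If $p$ divides a power of $P$, then $p^{-j}\in\mathbb C[x_1,\dots,x_d][1/P]$. The distributions $w_j=\sigma(p^{-j})\otimes1$ on $\mathbb R^d\times\mathbb R^{2n-d}$ satisfy (8). Proposition 3 gives (c). Statement (d) is a special case of (c), since $\operatorname{Pf}\Lambda_{P,k}=\pm P^{kd}$.

### (d)⇒(b)

Take a solution $f$ of (7) for $\Lambda_{P,k}$, and change its sign if necessary so that $Q^df=1$. The invariance equations read
$$\partial_{\xi_i}(Qf)=0,\qquad\partial_{x_i}(Qf)+\sum_j\partial_{\xi_j}\big((\xi_j\partial_iQ-\xi_i\partial_jQ)f\big)=0.$$
By the first, $w=Qf$ is a tempered distribution in $x$ alone. Multiply the second by $P$ and use $P\,\partial_iQ=kQ\,\partial_iP$. With $L=k(d-1)$ we obtain
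$$P\,\partial_iw+L\,(\partial_iP)\,w=0,\qquad P^Lw=1.\tag{9}$$

Define a $\mathbb C[x]$-linear map $\rho:P^{-L}\mathbb C[x]\to\mathcal S'(\mathbb R^d)$ by $\rho(gP^{-L})=gw$. Then $\rho(1)=1$. By (9),
$$\partial_i\rho(gP^{1-L})=\big(P\,\partial_ig+(1-L)\,g\,\partial_iP\big)w=\rho\big(\partial_i(gP^{1-L})\big).$$
So $\rho$ commutes with each $\partial_i$ on $P^{1-L}\mathbb C[x]$.

Since $L\ge k\ge a+b$, it follows that
$$A_l\,\rho(P^{-a})=\rho(A_lP^{-a})=0\qquad(1\le l\le s).$$
Thus $\sigma(AP^{-a})=A\rho(P^{-a})$ is a well-defined homomorphism of modules over the Weyl algebra. It satisfies $\sigma(1)=P^a\rho(P^{-a})=1$. This proves Theorem B. ∎

**Example.** Let $P=x_1^2+\dots+x_d^2$. Then $Z=\{x+iy:|x|=|y|,\ x\perp y\}$ is a cone meeting $\mathbb R^d$ only at $0$. The space $Z\setminus0$ retracts onto the unit tangent bundle of $S^{d-1}$, and $\operatorname{Im}$ becomes the bundle projection. Under $H^d(Z,Z\setminus0)\cong H^{d-1}(Z\setminus0)$, the class $o(P)$ is the pullback of the orientation class of $S^{d-1}$. By the Gysin sequence it vanishes exactly when the Euler characteristic of $S^{d-1}$ is nonzero. So for all large $k$, *the product $\star_{P,k}$ has a determinant if and only if $d$ is odd.*

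### Proof of Corollary C

Suppose there is a continuous map $v:\mathbb R^{2n}\to\mathbb R^{2n}$ with
$$p(x+itv(x))\ne0\qquad(x\in\mathbb R^{2n},\ 0<t\le1).\tag{10}$$
Then $x+iy\mapsto y-tv(x)$ is a homotopy of maps of pairs $(Z,Z\setminus\mathbb R^{2n})\to(\mathbb R^{2n},\mathbb R^{2n}\setminus0)$. It starts at $\operatorname{Im}$ and ends at a map that misses $0$. Hence $o(p)=0$, and Theorem B applies with $d=2n$.

*Case 1.* Condition (10) holds with constant $v$.

*Case 2.* A partition of unity gives a smooth $v_0$ with $dP_j(v_0)>0$ on the real zero set of each $P_j$. Near any real point, either $P_j\ne0$, or
$$\operatorname{Im}P_j(x+itv_0(x))=t\,dP_j(v_0)+O(t^3)>0$$
for small $t>0$, locally uniformly in $x$. Multiplying $v_0$ by a sufficiently small positive continuous function gives (10).

*Case 3.* If $1/p\in\mathcal O_M$, take $w_j=p^{-j}$ in Proposition 3. Otherwise we may assume $p$ is real, since constant factors can be absorbed into the $w_j$. Then $p$ is a submersion near its zeros, so $w_j=(p+i0)^{-j}$ is defined by pullback and satisfies (8).

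It remains to show that the $w_j$ are tempered. The hypothesis gives $(p^2+|\nabla p|^2)^{-1}\in\mathcal O_M$. Hence $1=hp+Yp$ for a function $h$ and a vector field $Y$ with coefficients in $\mathcal O_M$. With $\ell=\log(p+i0)$, the chain rule gives
$$\ell=hp\ell+Y(p\ell-p),\qquad w_1=h+Y\ell,\qquad w_{j+1}=hw_j-\tfrac1jYw_j\quad(j\ge1).$$
The function $p\ell$ is continuous and of polynomial growth. So $\ell$, and then all the $w_j$, are tempered.

*Case 4.* Here $\operatorname{Pf}\Pi=\Pi^{12}$, which is nonzero because $\star$ is noncommutative. By the division theorem [H], there is $u\in\mathcal S'$ with $pu=1$. Then $\Pi^{12}u\equiv\varepsilon^m$ modulo $\varepsilon^{m+1}$. This is constant in $x$, so both congruences in (1) hold with $N=m$. ∎

## 6. Proof of Theorem D

Use coordinates $(x,s,y,t)$, and put $r^2=x^2+y^2$, $E=x\partial_x+y\partial_y$ and $J=x\partial_y-y\partial_x$. For $k\ge1$, let $\star_k$ be the Kontsevich product of
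$$\Pi=\varepsilon\,(E\wedge\partial_s+J\wedge\partial_t)+\varepsilon^{k+1}\,\partial_s\wedge\partial_t.$$
For $k=\infty$, omit the last term.

The four vector fields commute, so $\Pi$ is Poisson. All these products have the same linear bracket, and $\star_k\equiv\star_\infty$ modulo $\varepsilon^{k+1}$. We have $\operatorname{Pf}\Pi=\varepsilon^2r^2$ and
$$\begin{aligned}
\{f,s\}&=\varepsilon Ef-\varepsilon^{k+1}\partial_tf,&\qquad\{f,x\}&=-\varepsilon(x\partial_s-y\partial_t)f,\\
\{f,t\}&=\varepsilon Jf+\varepsilon^{k+1}\partial_sf,&\{f,y\}&=-\varepsilon(y\partial_s+x\partial_t)f.
\end{aligned}$$

*Lower bound.* Suppose $u=\sum\varepsilon^ju_j$ solves (1) with $N\le k+1$; for $k=\infty$ this allows any $N$. Then $N\ge2$ and $r^2u_{N-2}=1$. Since $N-1<k+1$, the coefficient of $\varepsilon^{N-1}$ in $\langle u,\{f,s\}\rangle\equiv0$ gives $\langle u_{N-2},Ef\rangle=0$.

Choose $f=\phi(r)\psi(s,t)$ with compact support, $\phi=1$ near $0$, and $\int\psi=1$. Then $Ef$ is supported in $r>0$, where $u_{N-2}=r^{-2}$. Hence
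$$\langle u_{N-2},Ef\rangle=2\pi\int_0^\infty\phi'(r)\,dr=-2\pi,$$
a contradiction. So $\nu(\star_k)\ge k+2$ and $\nu(\star_\infty)=\infty$.

*Upper bound.* Let $\delta_0$ be the Dirac mass in the $(x,y)$-plane, and let $v$ be the finite part of $r^{-2}$:
$$\langle v,f\rangle=\int\frac{f-f(0)\mathbf 1_{r<1}}{r^2}\,dx\,dy.$$
Regard both as distributions on $\mathbb R^4$ independent of $s,t$. They satisfy
$$r^2v=1,\qquad\langle v,Ef\rangle=-2\pi\langle\delta_0,f\rangle,\qquad\langle v,Jf\rangle=0.$$

For finite $k$, put $u=\varepsilon^kv+2\pi t\,\delta_0$. Each summand annihilates $\{f,x\}$, $\{f,y\}$ and $\{f,t\}$. For the remaining bracket,
$$\langle u,\{f,s\}\rangle=\varepsilon^{k+1}\big(\langle v,Ef\rangle-2\pi\langle t\delta_0,\partial_tf\rangle\big)=0,$$
because $\langle t\delta_0,\partial_tf\rangle=-\langle\delta_0,f\rangle$. Finally $\operatorname{Pf}(\Pi)u=\varepsilon^{k+2}$. Theorem A gives $\nu(\star_k)=k+2$. ∎

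## 7. Periodicity of the determinant line bundle

Let $M\to B$ be a fibration of closed manifolds, and let $D\in\Psi^1(M/B;E,F)$ be an elliptic family of numerical index zero. Following [MR1], put $D_0=D$ and
$$D_j=\begin{pmatrix}it_j-\tau_j&D_{j-1}^*\\D_{j-1}&it_j+\tau_j\end{pmatrix}.$$

Let $\mathcal A_b$ be the version of $\mathcal A$ built from smoothing operators on the fibre over $b$. Let $\mathcal P\to B$ be the bundle whose fibre consists of the elements of $D_{n,b}+\mathcal A_b$ with invertible leading term. As a space it does not depend on the star product.

Melrose and Rochon show that $\mathcal P$ is a principal bundle for the fibrewise Moyal groups. Their Theorem 2 says that the line bundle $\operatorname{Det}_a(D_n)$, associated to $\mathcal P$ by their determinant $\det_a$, is isomorphic to Quillen's bundle $\operatorname{Det}(D)$.

For any tempered $\star$ and any $s,s'\in\mathcal P_b$, there is a unique $g_\star(s,s')\in1+\mathcal A_b$ with $s\star g_\star(s,s')=s'$. To find it, solve recursively in $\varepsilon$, using the inverse of the leading term of $s$ and the fact that Schwartz smoothing families form an ideal. Thus $\mathcal P$ is also a principal bundle for the fibrewise groups $G_\star$.

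Now assume $\nu(\star)<\infty$. Formula (6) involves the fibre only through the operator trace, so it defines a determinant on this bundle of groups. Replace it by its inverse, if necessary, so that it has the same class in $H^1$ as $\det_a$. Let $\operatorname{Det}_\star(D_n)$ be the associated line bundle.

**Theorem E.** *For every tempered star product with $\nu(\star)<\infty$, we have $\operatorname{Det}_\star(D_n)\cong\operatorname{Det}(D)$.*

*Proof.* Write $*$ for the Moyal product. On $\mathcal P\times_B\mathcal P$ set
$$\varphi(s,s')=\frac{\det_\star g_\star(s,s')}{\det_a g_*(s,s')}.$$
The two group elements have the same leading term, and the two determinants have the same class. So for fixed $s$, the function $\varphi(s,\cdot)$ has winding number zero on every loop in the connected space $\mathcal P_b$. Hence $\varphi=e^h$ for a unique fibrewise continuous $h$ with $h(s,s)=0$. By local triviality of $\mathcal P$, the function $h$ is smooth.

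Multiplicativity gives
$$h(s,s')+h(s',s'')-h(s,s'')\in2\pi i\,\mathbb Z.$$
This expression is continuous in $s''$ and vanishes at $s''=s'$, so it vanishes identically.

For local sections $s_\alpha$ of $\mathcal P$, the functions $h(s_\alpha,s_\beta)$ therefore form an additive Čech cocycle. A partition of unity makes it a coboundary. Its exponential is the ratio of the transition functions of $\operatorname{Det}_\star(D_n)$ and $\operatorname{Det}_a(D_n)$. These bundles are thus isomorphic, and [MR1, Theorem 2] completes the proof. ∎
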